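\documentclass[reqno]{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ok}{{\bf k}}
\newcommand{\am}{{\bf a}^{-}}
\newcommand{\ap}{{\bf a}^{+}}
\newcommand{\h}{{\bf h}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bj}{{\bf j}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\vs}{\varsigma}

\begin{document}

\title[Boundary vectors and reflection $K$-matrices]
{Boundary vectors for quantized coordinate rings\\
and spectra of reflection $K$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}{\bf Abstract}\end{center}

We find all the pure tensors in $q$-boson Fock spaces which stay pure under
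the 3D $R$, the 3D $K$ or the $G_2$ intertwiner, and extend the classification
to every simple Lie algebra. All such tensors turn out to be invariant.
The three boundary vectors of Kuniba and Pasquier for the 3D $K$ lie on two
continuous families. For $G_2$ we obtain the vector conjectured by Kuniba
and a further one. The same families diagonalize the matrix product
reflection $K$ matrices with boundary vectors. Together with a computation
for the trace construction, this proves the conjectures of Kuniba and Pasquier
on their spectral decomposition under Onsager algebras.

\section{Introduction}

Let $F_q$ be the Fock space with the basis $|m\rangle\,(m\ge0)$ and the operators
\[
\ap|m\rangle=|m+1\rangle,\quad \am|m\rangle=(1-q^{2m})|m-1\rangle,\quad
\h|m\rangle=m|m\rangle,\quad \ok=q^{\h}.
\]
For $c,s\in\C$ there is a unique formal vector
$\eta(c,s)=\sum_m\eta_m|m\rangle$ with $\eta_0=1$ and
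\begin{equation}\label{eta}
(\am-c\,\ap-s\,\ok)\,\eta(c,s)=0,\quad\text{i.e.,}\quad
(1-q^{2m+2})\eta_{m+1}=sq^m\eta_m+c\,\eta_{m-1}.
\end{equation}
It satisfies $z^{\h}\eta(c,s)=\eta(z^2c,zs)$, and $\eta(0,0)$ is the vacuum
$|0\rangle$. The {\em boundary vectors} of three dimensional (3D)
integrability are the two special cases
\[
|\eta_1\rangle=\sum_m\frac{|m\rangle}{(q;q)_m}=\eta(1,1+q),\qquad
|\eta_2\rangle=\sum_m\frac{|2m\rangle}{(q^4;q^4)_m}=\eta(1,0).
\]
Their tensor products reduce 3D equations to the Yang-Baxter and reflection
equations, provided that they are fixed by the relevant intertwiner of the
quantized coordinate ring $A_q(\mathfrak g)$.

For the 3D $R$ ($\mathfrak g=A_2$) this invariance goes back to Kuniba and
Sergeev \cite{KS}. For the 3D $K$ ($\mathfrak g=C_2$) of \cite{KO},
Kuniba and Pasquier conjectured in \cite{KP1} and proved in
\cite[Th.~B.1]{KP2} that
\begin{equation}\label{KP}
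\mathscr K|\Xi_{r,k}\rangle=|\Xi_{r,k}\rangle,\qquad
|\Xi_{r,k}\rangle=|\chi_r\rangle\otimes|\eta_k\rangle\otimes
|\chi_r\rangle\otimes|\eta_k\rangle
\end{equation}
for $(r,k)=(1,1),(1,2),(2,2)$. Here $|\chi_r\rangle$ is $|\eta_r\rangle$ with
$q$ replaced by $q^2$. Their proof is a direct calculation.
The $G_2$ analogue was conjectured by Kuniba \cite[eq.~(77)]{Ku},
and we are not aware of an earlier proof.

Our first result, Theorem \ref{th:rank2}, lists all the pure tensors whose
image under one of these three intertwiners is again pure. No assumption is
made on the factors, and every tensor in the list is invariant. In particular,
\[
\eta(1,s)\otimes\eta(1,0)\otimes\eta(1,s)\otimes\eta(1,0),\qquad
\eta(1,1+q^2)\otimes\eta(1,s)\otimes\eta(1,1+q^2)\otimes\eta(1,s)
\]
are fixed by $\mathscr K$ for every $s$, while (\ref{KP}) is false for
$(r,k)=(2,1)$. Here and below, $\eta(c,s)$ in a factor $F_{q^d}$ is defined by
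(\ref{eta}) with $q^d$ in place of $q$. The list for $G_2$ contains Kuniba's
vector and another one built from $\eta(1,q^{-1}+q^2)$.
Theorem \ref{th:all} gives the classification in arbitrary rank.

The starting point of the proof is the theorem of Kuniba, Okado and Yamada
\cite{KOY}, by which the intertwiners are transition matrices of PBW bases of
$U_q^+$. A boundary vector thereby becomes a linear form on $U_q^+$, and we
show that this form is preserved by Lusztig's symmetries. It is closely
related to the quasi $K$-matrix of a split quantum symmetric pair.
Up to conventions, the case where all the parameters $s$ vanish corresponds to
the factorization of quasi $K$-matrices due to Dobson and Kolb \cite{DK}
(see also Wang and Zhang \cite{WZ}), and we do not claim that case as new.
It is pointed out in \cite{DK} that their method gives no such factorization
for $s\neq0$. The constraints (\ref{adm}) on our parameters have the form found
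by Baseilhac and Belliard \cite{BB} for Onsager algebras. The operators
$b_i^L,b_i^R$ in Section \ref{sec:inv} are, up to normalization, the left and
right star multiplications studied by Kolb and Yakimov \cite{KY}.

Our second result concerns the reflection $K$ matrices obtained by the
reduction. Their spectral decompositions under the classical part of the
Onsager algebra were conjectured in \cite[Secs.~4, 10, 11]{KP2}.
We prove these conjectures, up to a few misprints which we indicate.
The eigenvectors are the path basis known for boundary Temperley-Lieb algebras
\cite{dGN} (see also \cite{SW}). The new point is that the local $q$-boson
matrix acts on this basis by shifting the parameter of the boundary vector.

Section \ref{sec:def} collects the facts we quote. The classification is stated
in Section \ref{sec:main} and proved in Sections \ref{sec:inv}--\ref{sec:rank}.
Sections \ref{sec:kk} and \ref{sec:tr} treat the $K$ matrices, and
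Section \ref{sec:sum} is a summary.
We take $q$ to be a transcendental complex number with $|q|<1$, and write
\[
(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j),\qquad
(z_1,\ldots,z_k;q)_\infty=\prod_{i}(z_i;q)_\infty,\qquad
[m]=\frac{q^m-q^{-m}}{q-q^{-1}}.
\]

\section{General remarks and definitions}\label{sec:def}

\subsection{The algebra $U^+$}
Let $\mathfrak g$ be a finite dimensional simple Lie algebra with the Cartan
matrix $(a_{ij})$ and the simple roots $\alpha_i$. Let $e_i,f_i,k_i^{\pm1}$ be the
generators of $U_q(\mathfrak g)$, where $k_ie_jk_i^{-1}=q_i^{a_{ij}}e_j$ and
$q_i=q$ for short $\alpha_i$. The $e_i$'s generate the subalgebra $U^+$, and
$e_i^{(m)}$ denotes the divided power.
For homogeneous $x$ define $\ell_i(x)$ by $k_ixk_i^{-1}=q_i^{\ell_i(x)}x$.
The skew derivations of $U^+$ are given by
$\partial_i^Le_j=\partial_i^Re_j=\delta_{ij}$ and
\[
\partial_i^L(xy)=(\partial_i^Lx)y+q_i^{-\ell_i(x)}x\,\partial_i^Ly,\qquad
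\partial_i^R(xy)=x\,\partial_i^Ry+q_i^{-\ell_i(y)}(\partial_i^Rx)y.
\]
They satisfy $[\partial_i^L,\partial_j^R]=0$.
Their kernels are denoted by $\Nc_i^L$ and $\Nc_i^R$. We use the automorphisms
\[
T_i(e_i)=-k_if_i,\qquad
T_i(e_j)=\sum_{r=0}^{-a_{ij}}(-q_i)^re_i^{(r)}e_je_i^{(-a_{ij}-r)}\quad(i\ne j).
\]
They are the $T'_{i,-1}$ of \cite{L} under $v=q^{-1}$, $\tilde K_i=k_i^{-1}$.
A reduced word $\bi=(i_1,\ldots,i_N)$ of the longest element of the Weyl group
orders the positive roots as $\beta_1,\ldots,\beta_N$, and gives the PBW basis
\[
E_{\bi}^A=e_{\beta_1}^{(a_1)}\cdots e_{\beta_N}^{(a_N)},\qquad
e_{\beta_k}^{(a)}=T_{i_1}\cdots T_{i_{k-1}}\bigl(e_{i_k}^{(a)}\bigr),\qquad
A=(a_1,\ldots,a_N).
\]
One has $e_{\beta}=e_i$ when $\beta=\alpha_i$, and $U^+$ is a domain.
We need the following facts from \cite[1.2, 3.1.6, 5.2.2, 37.1, 38.1, 38.2]{L}.

\begin{enumerate}
\item[(U1)] There is a nondegenerate symmetric form on $U^+$ with $(1,1)=1$,
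\[
(1-q_i^2)(e_ix,y)=(x,\partial_i^Ly),\qquad(1-q_i^2)(xe_i,y)=(x,\partial_i^Ry).
\]
Hence $\bigcap_i\Nc_i^L=\bigcap_i\Nc_i^R=\C$.
\item[(U2)] $(q_i-q_i^{-1})[x,f_i]=k_i\,\partial_i^Lx-(\partial_i^Rx)k_i^{-1}$
for $x\in U^+$.
\item[(U3)] $\Nc_i^R=U^+\cap T_i^{-1}U^+$ and $\Nc_i^L=T_i\Nc_i^R$.
\item[(U4)] $T_i$ acts bijectively on finite dimensional modules of type 1, and
$T_i(x\xi)=T_i(x)T_i(\xi)$. If $f_i\xi=0$ and $k_i\xi=q_i^{-p}\xi$, then
$T_i\xi=(-q_i)^pe_i^{(p)}\xi$.
\item[(U5)] $(E_{\bi}^A,E_{\bi}^B)=\delta_{AB}\prod_k(q_{i_k}^2;q_{i_k}^2)_{a_k}^{-1}$.
\end{enumerate}

\subsection{Intertwiners}
For each node $i$, the ring $A_q(\mathfrak g)$ acts on $F_{q_i}$ through the
representation
$\left(\begin{smallmatrix}t_{11}&t_{12}\\t_{21}&t_{22}\end{smallmatrix}\right)
\mapsto
\left(\begin{smallmatrix}\am&\ok\\-q_i\ok&\ap\end{smallmatrix}\right)$
of $A_{q_i}(sl_2)$. The modules
$F_{\bi}=F_{q_{i_1}}\otimes\cdots\otimes F_{q_{i_N}}$ are irreducible and mutually
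isomorphic \cite{So}. Let $\Phi_{\bi\bj}:F_{\bj}\to F_{\bi}$ be the isomorphism
which preserves the vacuum. The main theorem of \cite{KOY} states that
\[
E_{\bi}^A=\sum_B\gamma_B^AE_{\bj}^B\quad\Longrightarrow\quad
\Phi_{\bi\bj}|B\rangle=\sum_A\gamma_B^A|A\rangle.
\]
The weight spaces are finite dimensional, so $\Phi_{\bi\bj}$ also acts on formal
infinite sums. Every formal vector in $F_{\bi}$ comes from a unique linear form
$\Xi$ on $U^+$ by the first formula below, and the theorem becomes the second:
\begin{equation}\label{dict}
|\Xi\rangle_{\bi}=\sum_A\Xi(E_{\bi}^A)|A\rangle,\qquad
\Phi_{\bi\bj}|\Xi\rangle_{\bj}=|\Xi\rangle_{\bi}.
\end{equation}
A {\em pure tensor} means a nonzero tensor product of formal vectors.

In rank two we take $a_{21}=-1$, $\bi=(2,1,\ldots)$ and $\bj=(1,2,\ldots)$.
The roots are ordered by $\bi$ as
\begin{align*}
A_2:&\quad\alpha_2,\ \alpha_1+\alpha_2,\ \alpha_1,\\
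C_2:&\quad\alpha_2,\ \alpha_1+\alpha_2,\ 2\alpha_1+\alpha_2,\ \alpha_1,\\
G_2:&\quad\alpha_2,\ \alpha_1+\alpha_2,\ 3\alpha_1+2\alpha_2,\
2\alpha_1+\alpha_2,\ 3\alpha_1+\alpha_2,\ \alpha_1,
\end{align*}
and oppositely by $\bj$. Let $\mathscr X$ be the reversal of the tensor factors
followed by $\Phi_{\bi\bj}$. In the three cases it is the 3D $R$, the 3D $K$
$\mathscr K$, and the operator $\mathscr F$ of \cite{KOY,Ku}.

\section{Classification of boundary vectors}\label{sec:main}

For $\beta=\sum n_i\alpha_i$ we write $z^\beta=\prod z_i^{n_i}$.
Consider the following pairs $(\vs_1,\vs_2)$, where $*$ is an arbitrary
complex number:
\begin{equation}\label{table}
\begin{array}{ll}
A_2:&(0,0),\quad(1+q,\,1+q),\\
C_2:&(0,*),\quad(*,\,1+q^2),\\
G_2:&(0,0),\quad(1+q,\,1+q^3),\quad(q^{-1}+q^2,\,1+q^3).
\end{array}
\end{equation}
Set $\vs_\beta=\vs_i$ if $\beta$ and $\alpha_i$ have the same length.

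\begin{theorem}\label{th:rank2}
Let $\mathfrak g=A_2,C_2$ or $G_2$. For a pure tensor $\xi$ in $F_{\bi}$ the
following are equivalent.
\begin{enumerate}
\item[(a)] $\mathscr X\xi$ is a pure tensor.
\item[(b)] $\mathscr X\xi=\xi$.
\item[(c)] Up to a scalar, $\xi$ is one of the following.
\begin{enumerate}
\item[(c1)] A tensor whose first or last factor is arbitrary and whose other
factors are $|0\rangle$.
\item[(c2)] $\bigotimes_\beta\eta(z^{2\beta},z^\beta\vs_\beta)$, with
$z_1z_2\ne0$ and $(\vs_1,\vs_2)$ in $(\ref{table})$.
\item[(c3)] For $C_2$, one of the following, with any $c_1,c_2,s,z\in\C$:
\begin{gather*}
\eta(c_2,s)\otimes\eta(c_1c_2,0)\otimes\eta(c_1^2c_2,c_1s)\otimes\eta(c_1,0),\\
\eta\bigl(z^2,z(1+q^2)\bigr)\otimes\eta(z^2c_1,zs)\otimes
\eta\bigl(z^2c_1^2,zc_1(1+q^2)\bigr)\otimes\eta(c_1,s).
\end{gather*}
\end{enumerate}
\end{enumerate}
\end{theorem}

The families (c3) consist of the $C_2$ case of (c2) and its limits.

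Equip $F_{q_i}$ with the pairing $\langle m|m'\rangle=(q_i^2;q_i^2)_m\delta_{m,m'}$.
By (U5) and (\ref{dict}), the pairing on each weight space of $F_{\bi}$ is the
form dual to (U1), for any word. Hence $\mathscr X$ is an isometry, and (b) is
equivalent to the invariance of the corresponding bra-vector.
The vector $|\Xi_{2,1}\rangle$ has $(\vs_1,\vs_2)=(1+q,0)$ and is not in the list.
Kuniba's vector is the second pair for $G_2$ with $z_1=z_2=1$. Thus we have

\begin{corollary}
The equality $(\ref{KP})$ holds if and only if $(r,k)\ne(2,1)$.
Both the bra and the ket relations conjectured in \cite[eq.~(77)]{Ku} are true.
Consequently the solution of the $G_2$ reflection equation obtained there by
the boundary vector reduction is unconditional.
\end{corollary}

To state the result in any rank, call parameters $(c_i,s_i)$ and $(c_j,s_j)$
on two adjacent nodes {\em admissible} if
\begin{equation}\label{adm}
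s_jP_{-a_{ij}}(c_i,s_i;q_i)=s_iP_{-a_{ji}}(c_j,s_j;q_j)=0,
\end{equation}
where
\[
P_1(c,s;q)=s^2-c(1+q)^2,\qquad P_2=0,\qquad
P_3(c,s;q)=P_1(c,s;q)\bigl(s^2-c(q^{-1}+q^2)^2\bigr).
\]
Suppose that neither pair is $(0,0)$. On a simple or triple edge, (\ref{adm})
forces $c_ic_j\ne0$, and $s_i,s_j$ are both zero or both nonzero.
Whenever $c_1c_2\ne0$, the rank two condition says that
$(s_1/z_1,s_2/z_2)$ belongs to (\ref{table}) for some square roots $z_i$ of $c_i$.
For $C_2$ the admissible parameters are exactly those of the two end factors
in (c3).

\begin{theorem}\label{th:all}
Let $\mathfrak g$ be any simple Lie algebra. Suppose that $|\Xi\rangle_{\bi}$ is a
pure tensor for every reduced word $\bi$. Then its factor $\xi_\beta$ at a root
$\beta$ does not depend on $\bi$ up to a scalar. The map
$\Xi\mapsto(\xi_{\alpha_i})_i$ is, up to scalars, a bijection onto the families of
nonzero formal vectors with the following property: for adjacent $i,j$, either
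one of $\xi_{\alpha_i},\xi_{\alpha_j}$ is the vacuum, or they are
$\eta(c_i,s_i),\eta(c_j,s_j)$ with admissible parameters.
\end{theorem}

The remaining factors $\xi_\beta$ are given explicitly in Section \ref{sec:rank}.

\section{Invariance}\label{sec:inv}

In this section $\mathfrak g$ has rank two, and we prove
(c)$\Rightarrow$(b). When a node $i$ is fixed we drop it from the notation, so
that $e,q,c,s,T,\ldots$ mean $e_i,q_i,c_i,s_i,T_i,\ldots$.

\subsection{The action of $T_i$}
For homogeneous $x$ set
\[
\Es x=xe-q^{-\ell(x)}ex,\qquad\Es'x=ex-q^{-\ell(x)}xe.
\]
By the Leibniz rules, $\Es$ and $\partial^R$ preserve $\Nc^L$, and
\begin{equation}\label{sl2}
\partial^R\Es x=q^{-2}\Es\,\partial^Rx+(1-q^{-2\ell(x)})x.
\end{equation}
The anti-automorphism fixing all $e_j$ gives the mirror statements for
$\Es',\partial^L,\Nc^R$. For homogeneous $y\in\Nc^L\cap\Nc^R$ with $\ell(y)=-\nu$, put
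\[
y_m=\Es^my/[m]!,\qquad y'_m=\Es'^{\,m}y/[m]!.
\]
Induction using (\ref{sl2}) and $ey_m=q^{2m-\nu}(y_me-[m+1]y_{m+1})$ gives
\begin{gather}
\partial^Ry_m=q^{1-m}(1-q^{2(\nu-m+1)})y_{m-1},\label{dy}\\
e^{(M)}y=\sum_{m=0}^M(-1)^mq^{m(M-1)-\nu M}y_me^{(M-m)}.\label{ey}
\end{gather}
These formulas hold in the free algebra on $e_1,e_2$ as well.
The next lemma extends \cite[37.2.5]{L}, which treats the powers of $e_j$.

\begin{lemma}\label{le:T}
The space $\Nc^R$ is spanned by the elements $y'_m$ with $y$ as above and
$0\le m\le\nu$. Moreover $y_{\nu+1}=0$ and $Ty'_m=y_{\nu-m}$.
\end{lemma}

\begin{proof}
For homogeneous $x\in\Nc^R$ we have $Tx\in\Nc^L$ and $\ell(Tx)=-\ell(x)$.
So $Te=-kf$ and (U2) give
\begin{equation}\label{TE}
T\Es'x=k[Tx,f]=\frac{q^{-\ell(x)-1}}{1-q^2}\,\partial^RTx.
\end{equation}
Hence $\Es'$ is locally nilpotent on $\Nc^R$, and by symmetry so is $\Es$ on
$\Nc^L$. After composing $\partial^R$ with a multiple of $q^{\ell}$,
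(\ref{sl2}) is the defining relation of $U_q(sl_2)$. Thus $\Nc^L$ and $\Nc^R$
are integrable $U_q(sl_2)$ modules. Complete reducibility gives the first two
assertions.

Let $\xi$ be the lowest weight vector of a finite dimensional irreducible
module, with $k\xi=q^{-p}\xi$. By (U2), $y$ commutes with $f$, so $fy\xi=0$.
In (\ref{ey}) with $M=p+\nu$, only the term $m=\nu$ survives on $\xi$, because
$e^{(p+1)}\xi=0$ and $y_{\nu+1}=0$. Therefore (U4) gives
\[
T(y\xi)=(-q)^{p+\nu}e^{(p+\nu)}y\xi=(-q)^py_\nu e^{(p)}\xi=y_\nu T\xi.
\]
The element $y-T^{-1}y_\nu$ lies in $U^+$ by (U3) and kills every such $\xi$.
Hence it is zero, which is the case $m=0$. If $Ty'_m=y_{\nu-m}$ with $m<\nu$, then
(\ref{TE}) and (\ref{dy}) yield
$[m+1]Ty'_{m+1}=q^{-m}\frac{1-q^{2m+2}}{1-q^2}\,y_{\nu-m-1}=[m+1]y_{\nu-m-1}$.
\end{proof}

\subsection{The linear form}

\begin{lemma}\label{le:form}
A linear form $\Xi$ on $U^+$ such that $\Xi(1)=1$ and
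\begin{equation}\label{rec}
(1-q_i^2)\,\Xi(e_ix)=s_i\,\Xi(x)+c_iq_i^{-1}\,\Xi(\partial_i^Lx)
\qquad(x\in U^+,\ i=1,2)
\end{equation}
exists if and only if the parameters are admissible. It is unique, and
its values are polynomials in the parameters. It also satisfies the mirror image of
$(\ref{rec})$, in which $e_ix,\partial_i^L$ are replaced by $xe_i,\partial_i^R$.
\end{lemma}

\begin{proof}
On the free algebra, (\ref{rec}) defines $\Xi$ recursively for any parameters. Put
\[
b_i^Lx=(1-q_i^2)e_ix-c_iq_i^{-1}\partial_i^Lx,\qquad
b_i^Rx=(1-q_i^2)xe_i-c_iq_i^{-1}\partial_i^Rx,
\]
so that $\Xi\circ b_i^L=s_i\Xi$. The Leibniz rules give $[b_i^L,b_j^R]=0$, and
clearly $b_j^R1=b_j^L1$. The elements $b^L_{i_1}\cdots b^L_{i_k}1$ span the free
algebra. It follows that $\Xi\circ b_j^R=s_j\Xi$, which is the mirror image.

The Serre ideal is stable under the skew derivations. By induction on the
degree, it is therefore the smallest subspace which contains the Serre elements
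and is stable under all $b_i^L,b_i^R$. So $\Xi$ descends to $U^+$ exactly when it
vanishes on the Serre elements.

Fix $i$, take $y$ as in the previous subsection, and set $\psi_m=\Xi(y_m)$,
$\psi_{-1}=0$. Apply $\Xi$ to $[m+1]y_{m+1}=y_me-q^{\nu-2m}ey_m$.
From (\ref{rec}), its mirror image and (\ref{dy}) we get
\begin{equation}\label{psi}
(1-q^{2m+2})\psi_{m+1}-c\,(1-q^{2(\nu-m+1)})\psi_{m-1}=s(q^m-q^{\nu-m})\psi_m.
\end{equation}
For $y=e_j$ and $\nu=-a_{ij}$, the Serre element is $y_{\nu+1}$, and
$\psi_0=s_j/(1-q_j^2)$. Take $\psi_0=1$ for the moment.
For $\nu=1$ we find $(1-q^4)\psi_2=-\frac{1-q}{1+q}P_1$.
For $\nu=2$ we find $\psi_1=s$, $\psi_2=c$ and $\psi_3=0$.
For $\nu=3$, $\psi_4$ is a homogeneous quadratic in $(c,s^2)$ with a nonzero
coefficient of $s^4$. When $c=1$, the system (\ref{psi}) for $0\le m\le3$ has a
solution with $\psi_3=1$, $\psi_2=\psi_1$, $\psi_4=0$ if
\[
qs^2-(1+q+q^2+q^3)s+(1+q)(1+q^3)=0,
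\]
that is, if $s=1+q$ or $s=q^{-1}+q^2$. So $\psi_4$ is a nonzero multiple of $P_3$.
In all cases we obtain (\ref{adm}).
\end{proof}

\begin{lemma}\label{le:inv}
Let $c_1=c_2=1$, and let $(s_1,s_2)$ belong to $(\ref{table})$.
Then $\Xi(T_ix)=\Xi(x)$ for all $x\in\Nc_i^R$.
\end{lemma}

\begin{proof}
The assertion is polynomial in the free parameter $*$, so we may take $*$ to be
a positive integer. Then $s$ is a Laurent polynomial in $q$ with nonnegative
integer coefficients. The sequences $\Xi(y_m)$ and $\Xi(y'_m)$ both obey
(\ref{psi}) and start from $\Xi(y)$, so they coincide. By Lemma \ref{le:T} we
have $\psi_{\nu+1}=0$, and it remains to prove $\psi_{\nu-m}=\psi_m$.

If $\psi_0=0$ then all $\psi_m$ vanish, so we may normalize $\psi_0=1$.
For $c=1$ the system (\ref{psi}) with $\psi_{-1}=\psi_{\nu+1}=0$ is invariant
under $m\mapsto\nu-m$. Its solution is unique up to a scalar, hence
$\psi_{\nu-m}=\epsilon\psi_m$ with $\epsilon=\pm1$.
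Since $q$ is transcendental, these are identities of rational functions of $q$.
They have no pole at $q=\frac12$, and we specialize to this value.
Then (\ref{psi}) shows $\psi_m\ge0$ for $m\le\frac\nu2+1$.

Suppose $\epsilon=-1$, so that $\nu\ge1$. For odd $\nu$ we get
$\psi_{(\nu-1)/2}=\psi_{(\nu+1)/2}=0$, and for even $\nu$ we get
$\psi_{\nu/2-1}=\psi_{\nu/2}=0$. Running (\ref{psi}) backwards leads to
$\psi_0=0$, a contradiction.
\end{proof}

\subsection{Proof of (c)$\Rightarrow$(b)}
We must find a form $\Xi$ whose vectors (\ref{dict}) for the two words are pure
tensors with the same prescribed factor at each root. For (c1), take a form
supported on the weights $m\alpha_i$. The only PBW monomial of such a weight is
$e_i^{(m)}$, for either word.

For (c2), let $\Xi$ be as in Lemma \ref{le:inv}. If $x\in\Nc_i^L$, then
$\partial_i^L(e_i^{(m)}x)=q_i^{1-m}e_i^{(m-1)}x$, and (\ref{rec}) turns into
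(\ref{eta}). Thus $\Xi(e_i^{(m)}x)=\eta_m(1,s_i)\,\Xi(x)$.
A PBW monomial has the form $e_{i_1}^{(a_1)}T_{i_1}(E')$, where $E'$ is the
monomial for the shorter word $(i_2,i_3,\ldots)$, and $E'\in\Nc^R_{i_1}$ by (U3).
Lemma \ref{le:inv} and induction on the length now give
\[
\Xi(E^A)=\eta_{a_1}(1,s_{i_1})\,\Xi(E')=\prod_k\eta_{a_k}(1,s_{i_k})
\]
for both words. As $\beta_k$ and $\alpha_{i_k}$ have the same length, this is (c2)
with $z_1=z_2=1$. Composing $\Xi$ with the automorphism $e_i\mapsto z_ie_i$ gives
(c2) in general, and (c3) follows by polynomial dependence on the parameters.
\qed

The argument also shows that, for all admissible parameters, the vector of the
form in Lemma \ref{le:form} belongs to the list (c). Indeed, if
$(c_j,s_j)=(0,0)$ that form is supported on the weights $m\alpha_i$, and the other
cases are (c2) and (c3).

\section{Completeness of the list}\label{sec:comp}

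Since (b)$\Rightarrow$(a) is obvious, it remains to prove (a)$\Rightarrow$(c).
Let $\Xi$ give a pure tensor for both words, and write $\Xi=(X,\,\cdot\,)$ with
a formal series $X$ of elements of $U^+$. By (U5), for either word, $X$ is an
ordered product of power series in the individual root vectors.
We assume that $X$ lies in neither $\C[[e_1]]$ nor $\C[[e_2]]$,
for otherwise we are in the case (c1).

Fix $i$, again dropped from the notation, and let $j$ be the other node.
The word beginning with $i$ has $e_i$ as its first root vector and $e_j$ as its
last. By (U1) and (U5), its monomials without the factor $e_i$ lie in $\Nc_i^L$,
and those without the factor $e_j$ lie in $\Nc_j^R$. The same holds for the other
word with $i,j$ exchanged. Thus
\begin{equation}\label{split}
X=g(e)\,Y=Y'\,\tilde g(e),\qquad\partial^LY=0,\quad\partial^RY'=0,
\end{equation}
where $Y$ and $Y'$ are the products of the remaining series for the two words.
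By our assumption $Y$ is not constant.

\begin{lemma}\label{le:mono}
Let $y$ be a PBW monomial without the factor $e_i$ for the word beginning with
$i$. If $e^ay=y'e^b$ with $a\ge1$ and $y'\in\Nc_i^R$, then $y=1$.
\end{lemma}

\begin{proof}
For homogeneous $x\ne0$ let $\varepsilon^L(x)$ be the largest $m$ with
$(\partial^L)^mx\ne0$, and define $\varepsilon^R(x)$ likewise. Both functions are
additive on products, by the $q$-Leibniz rule and the fact that $U^+$ is a
domain. Hence $a+\varepsilon^R(y)=b$ and $a=\varepsilon^L(y')+b$.
So $a=b$, $y\in\Nc_i^R$ and $y'\in\Nc_i^L$.

By additivity, every root vector occurring in $y$ lies in $\Nc_i^R$.
A nonsimple root vector also lies in $\Nc_j^R$, so by (U1) it cannot occur.
Thus $y=e_j^{(m)}$, and $y'=\lambda y$ with $\lambda\in\C$ for weight reasons.
Applying $(\partial^L)^a$ and $(\partial^R)^a$ to $e^ay=\lambda ye^a$, we obtain
$1=\lambda q^{-a\ell(y)}$ and $q^{-a\ell(y)}=\lambda$.
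So $\ell(y)=ma_{ij}=0$, and $m=0$.
\end{proof}

Order the weights $m_1\alpha_1+m_2\alpha_2$ by the value of $m_1+\sqrt2\,m_2$.
Every nonzero series has a lowest term, and lowest terms multiply.
That of $Y$ is a multiple of a PBW monomial. If $Y$ has the constant term 1,
the lowest term of $Y-1$ is a multiple of a positive power of a single root
vector, because distinct positive roots are not proportional.

{\em Step 1: $X$ has a nonzero constant term.}
Suppose that $g$ has order $a\ge1$. Lemma \ref{le:mono}, applied to the lowest
terms of (\ref{split}), shows that $Y$ has a nonzero constant term. The lowest
term of $Y'$ is then a multiple of a power of $e$ lying in $\Nc^R$, so it is
constant too. Normalize both constants to 1. The terms of (\ref{split}) not
involving $e_j$ give $g=\tilde g$, whence
\begin{equation}\label{split2}
g(e)\,(Y-1)=(Y'-1)\,g(e).
\end{equation}
The lowest terms of this equality contradict Lemma \ref{le:mono}.
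Therefore $g(0)\ne0$, and this holds for both choices of $i$.
So the lowest term of $X$ lies in $\Nc_1^L\cap\Nc_2^L=\C$.

{\em Step 2: $X$ satisfies $(\ref{rec})$.}
Normalize all constant terms to 1. As before $g=\tilde g$, and (\ref{split2})
holds. It now shows that $Y-1$ and $Y'-1$ have the same lowest term $y$.
In particular $y\in\Nc^R$.
On $\C[[e]]$ the two skew derivations agree, and we write $\partial$ for them.
Put $\phi=(\partial g)/g$, and let $\tilde Y$ be obtained from $Y$ by multiplying
each homogeneous term $x$ by $q^{-\ell(x)}$.
Applying $\partial^R$ to both expressions in (\ref{split}) and cancelling $g$, we get
\[
\partial^RY=Y\phi-\phi\,\tilde Y.
\]
Now apply $\partial^L$. Since $\partial^L\partial^RY=\partial^R\partial^LY=0$,
the result is
\[
\tilde Y\,\partial\phi=(\partial\phi)\,\tilde Y.
\]
If $\partial\phi$ is not constant, remove the constant terms of $\tilde Y$ and
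$\partial\phi$ and compare the lowest terms. This gives $e^ay=ye^a$ with
$a\ge1$, contrary to Lemma \ref{le:mono}. So $\phi$ has degree at most one.

We conclude that $\partial_i^LX=(s_i+\lambda_ie_i)X$ for $i=1,2$ with some
constants $s_i,\lambda_i$. By (U1) this is (\ref{rec}) with
$c_i=q_i\lambda_i/(1-q_i^2)$. The parameters are admissible by Lemma
\ref{le:form}, and the last paragraph of Section \ref{sec:inv} gives (c).
Theorem \ref{th:rank2} is proved. \qed

\section{Arbitrary rank}\label{sec:rank}

We prove Theorem \ref{th:all}. By a {\em plane} we mean the set of positive roots
in a two dimensional subspace spanned by roots. We recall some standard facts.
Any two reduced words are connected by braid moves. A braid move reverses a block
of consecutive roots forming a plane, and every plane occurs as such a block.
The root system of a plane is conjugate under the Weyl group to that of two
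nodes. The intertwiner for a braid move acts on the corresponding block as the
rank two intertwiner, with $q$ replaced by $q^2$ for a long $A_2$. For
$A_1\times A_1$ it is the transposition.

By Theorem \ref{th:rank2}, the forms $\Xi$ in question therefore correspond to
the families $(\xi_\beta)$, independent of the word, whose restriction to every
irreducible plane belongs to the list (c). This gives the first assertion and
the necessity of the condition on adjacent nodes.

In the list (c) the two end factors determine all the others. A nonsimple root
$\beta$ is a sum of two positive roots, so it is an inner root of a plane, and
the end roots of this plane have smaller height. By induction on the height,
the $\xi_{\alpha_i}$ determine all the $\xi_\beta$. This proves injectivity.

For surjectivity, let $(\xi_{\alpha_i})$ satisfy the condition, and let $I_0$ be the
set of nodes whose vector is not the vacuum. Put $\xi_\beta=|0\rangle$ if $\beta$ is
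not supported in $I_0$. A plane which is not supported in $I_0$ contains at most
one root supported there, and this is an end root, since $I_0$ spans a face of
the positive cone. Such a plane falls under (c1). Any other irreducible plane
is supported in one connected component $J$ of $I_0$, with $|J|\ge2$.
It remains to define $\xi_\beta$ for the roots of such a $J$.

Suppose first that $c_i\ne0$ for all $i\in J$. By the remarks after (\ref{adm}),
we can choose $z_i$ with $z_i^2=c_i$ so that the numbers $\vs_i=s_i/z_i$ form a
pair from (\ref{table}) on every edge of $J$ (with $q^2$ for $q$ on a long simple
edge). Nodes of equal length are joined by simple edges, so $\vs_i$ depends only
on the length of $\alpha_i$. Set
\begin{equation}\label{xib}
\xi_\beta=\eta(z^{2\beta},z^\beta\vs_\beta)=\eta(z^{2\beta},z^{\beta-\alpha_k}s_k),
\end{equation}
where $\alpha_k$ is a simple root in the support of $\beta$ with the same length
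as $\beta$. Each irreducible plane of $J$ is conjugate to an edge of $J$, so the
restriction of (\ref{xib}) to it is of type (c2).

Finally let $c_i=0$ for some $i\in J$, so that $s_i\ne0$. Then $i$ lies on no
simple or triple edge of $J$, and is an end node on a double edge.
If $\alpha_i$ is short, (\ref{adm}) does not involve $c_i$. If $\alpha_i$ is long,
(\ref{adm}) forces $s_j=0$ at the neighbor $j$. In either case the parameters
stay admissible when $c_i$ is varied. The last expression in (\ref{xib}) has a
limit as $z_i\to0$, and the property (b) passes to the limit. \qed

\section{Spectral decomposition of $K_{k,k'}$}\label{sec:kk}

\subsection{General boundary vectors}
Let $V=(\C^2)^{\otimes n}$, where $\C^2$ has the basis $v_0,v_1$, and let
\[
L=\begin{pmatrix}\ap&-q\ok\\ \ok&\am\end{pmatrix}
\]
act on $\C^2\otimes F_q$. We write $L_i$ when it acts on the $i$ th site of $V$.
For $u\ne0$ put $\eta[u]=\eta(1,u+q/u)$, and define a power series in $z$ by
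\[
\mathbb K(z)=\langle\eta[u']|\,z^{\h}L_1\cdots L_n\,|\eta[u]\rangle\in\mathrm{End}\,V[[z]].
\]
Let $\omega=v_1\otimes v_0-q\,v_0\otimes v_1$, and let $\Omega_i$ be the
Temperley-Lieb generator $q^{-1}\omega\,\omega^T$ on the sites $i,i+1$. Set
\[
w^+(x)=v_1-qx^{-1}v_0,\qquad w^-(x)=v_1-xv_0.
\]
We assume $u^2\notin q^{2\Z+1}$. Then $w^+(x),w^-(x)$ are linearly independent for
all $x\in uq^{\Z}$. Let $\Ac(u)\subset\mathrm{End}\,V$ be the algebra generated by
$\Omega_1,\ldots,\Omega_{n-1}$ and the operators on the site $n$ which are diagonal
in the basis $w^\pm(u)$. For signs $\epsilon_1,\ldots,\epsilon_n$, the vectors
\begin{equation}\label{path}
w^{\epsilon_1}(x_1)\otimes\cdots\otimes w^{\epsilon_n}(x_n),\qquad
x_n=u,\quad x_{i-1}=q^{\epsilon_i}x_i
\end{equation}
form a basis of $V$. Let $X_d$ be the span of those with
$\epsilon_1+\cdots+\epsilon_n=d$, so that $\dim X_{n-2l}=\binom nl$.

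\begin{theorem}\label{th:spec}
The spaces $X_d$ are pairwise nonisomorphic irreducible $\Ac(u)$ modules.
The operator $\mathbb K(z)$ acts on $X_d$ as the scalar
\begin{equation}\label{Lam}
\Lambda_d=u^dq^{d(d-1)/2}\,
\frac{(-q^duu'z,\ -q^{d+1}uz/u',\ -q^{1-d}u'z/u,\ -q^{2-d}z/(uu');\,q^2)_\infty}
{(z^2;q^2)_\infty}.
\end{equation}
In particular
\begin{equation}\label{ratio}
\frac{\Lambda_{d+2}}{\Lambda_d}=
\frac{(z+q^duu')(z+q^{d+1}u/u')}{(1+q^duu'z)(1+q^{d+1}uz/u')}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{eta}) we may define
$\psi=(\ap+x\ok)\eta[x]=(\am-qx^{-1}\ok)\eta[x]$. Use the first expression to
compute $\am\psi$ and the second to compute $\ap\psi$. The result is
\[
(\am-\ap)\psi=\bigl((1-q^2)\ok^2+qx\,\ok\,\am+x^{-1}\ok\,\ap\bigr)\eta[x]
=(qx+x^{-1})\,\ok\,\psi.
\]
The vacuum coefficient of $\psi$ is $x$, so $\psi=x\,\eta[qx]$. This is the first
relation below. The second follows from it by $x\mapsto q/x$.
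\begin{align*}
L\bigl(w^+(x)\otimes\eta[x]\bigr)&=x\,w^+(x)\otimes\eta[qx],\\
L\bigl(w^-(x)\otimes\eta[x]\bigr)&=qx^{-1}\,w^-(x)\otimes\eta[x/q].
\end{align*}
Apply $L_n,L_{n-1},\ldots,L_1$ in turn to the vector (\ref{path}) tensored with
$\eta[u]$. The scalar factors telescope, and we find that (\ref{path}) is an
eigenvector of $\mathbb K(z)$ with the eigenvalue
$u^dq^{d(d-1)/2}\langle\eta[u']|z^{\h}|\eta[q^du]\rangle$.

By (\ref{eta}), the coefficients of $\eta[x]$ are $q^{m(m-1)/2}H_m(x)/(q^2;q^2)_m$,
where $H_0=1$ and $H_{m+1}=(x+q/x)H_m-q(1-q^{-2m})H_{m-1}$.
These are $q^{-2}$-Hermite polynomials, and their Mehler formula \cite{IM} reads
\[
\sum_{m\ge0}\frac{q^{m(m-1)}H_m(x)H_m(x')z^m}{(q^2;q^2)_m}
=\frac{(-xx'z,\ -qxz/x',\ -qx'z/x,\ -q^2z/(xx');\,q^2)_\infty}{(z^2;q^2)_\infty}.
\]
This proves (\ref{Lam}), and (\ref{ratio}) follows.

Next, $\omega^T$ kills $w^\pm(q^{\pm1}x)\otimes w^\pm(x)$. On the two vectors
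$w^-(qx)\otimes w^+(x)$ and $w^+(x/q)\otimes w^-(x)$ it takes the nonzero values
$q^2x-q/x$ and $q^3/x-x$. The difference of these two vectors is $(x-q/x)\,\omega$.
Thus $\Omega_i$ kills (\ref{path}) if $\epsilon_i=\epsilon_{i+1}$. Otherwise it sends
(\ref{path}) to a nonzero multiple of the difference between (\ref{path}) and the
vector with $\epsilon_i,\epsilon_{i+1}$ exchanged. So $X_d$ is a submodule.

We finish by induction on $n$, the case $n=1$ being clear. Under the subalgebra
for the sites $2,\ldots,n$, the module $X_d$ is the direct sum of the modules
$X_{d-1}$ and $X_{d+1}$ for $n-1$ sites, one of which is absent if $|d|=n$.
These restrictions distinguish the values of $d$. When both summands are present
they are nonisomorphic and irreducible, and $\Omega_1$ preserves neither.
So $X_d$ is irreducible.
\end{proof}

\subsection{Onsager algebras}
As in \cite{KP2}, let $q=-t^2$ and $\mu=\pm1$, and let $S$ act on each site as
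$\mathrm{diag}(1,-\mu t)$. The Pauli matrices are taken with $v_1$ as the up-spin.
In the representations of \cite{KP2} the generators of the classical parts are
\[
b_i=(q+q^{-1})^{-1}-\Omega_i\qquad(1\le i<n)
\]
for $O_p(A_{n-1})$, together with one of
\begin{align*}
b_n&=\sigma^x_n+\tfrac{\mu}{2}(t-t^{-1})\sigma_n^z+\text{const}
&&\text{for }O_p(B_n)\text{ with }k'=1,\\
b_n&=\sigma_n^x&&\text{for }O_p(B_n)\text{ with }k'=2,\\
b_n&=\sigma_n^x\,b_{n-1}\,\sigma_n^x&&\text{for }O_p(D_n).
\end{align*}
We have $|\eta_1\rangle=\eta[1]$ and $|\eta_2\rangle=\eta[t]$. So take $u'=1$ or $t$
according as $k=1$ or $2$, and choose $u$ from $k'$ in the same way.
The $K$ matrices of \cite{KP2} are $K_{k,k'}(z)=\mathbb K(z)/\Lambda_0$, except that
$K_{2,2}(z)=\Lambda_0\,\mathbb K(z)$ for odd $n$.
Put $\tilde K_{k,k'}=SK_{k,k'}S^{-1}$, $Y_d=SX_d$, and let $V_\pm$ be the
eigenspaces of the operator $\Pi$ acting on each site as $\mathrm{diag}(1,-1)$.

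\begin{corollary}\label{co:spec}
\begin{enumerate}
\item[(i)] For $k'=1,2$, $V=\bigoplus_dY_d$ is the decomposition into irreducible
$O_p(B_n)$ modules, and $\tilde K_{k,k'}(z)$ is a scalar $\lambda_d$ on $Y_d$.
The $\lambda_d$ obey $(\ref{ratio})$. For even $n$ one has $\lambda_0=1$. For odd $n$,
\[
\lambda_1=1,\quad1,\quad\frac{z+t}{1+tz},\quad\frac{t}{1-z^2}
\qquad\text{for }(k,k')=(1,1),\,(2,1),\,(1,2),\,(2,2).
\]
\item[(ii)] Let $k'=2$. Then $\Pi Y_d=Y_{-d}$, and $V_\pm$ is the direct sum of the
irreducible $O_p(D_n)$ modules $Z_d^\pm=(1\pm\Pi)Y_d$ with $d\ge0$.
Their dimension is $\dim Y_d$ for $d>0$ and $\frac12\dim Y_0$ for $d=0$.
For $y\in Y_d$,
\[
\tilde K_{2,2}(z)\,(1\pm\Pi)y=\lambda_d\,(1\pm(-1)^n\Pi)y.
\]
\end{enumerate}
These statements include the conjectures in \cite[Secs.~10, 11]{KP2}.
\end{corollary}

\begin{proof}
The operator $S$ commutes with the $\Omega_i$. The vectors $Sw^\pm(1)$ are
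proportional to $tv_0-\mu v_1$ and $v_0+\mu tv_1$, and the $Sw^\pm(t)$ to
$v_0\mp\mu v_1$. They are eigenvectors of the respective $b_n$ of type $B$ with
distinct eigenvalues. So the image of $O_p(B_n)$ is $\Ac=S\Ac(u)S^{-1}$, and (i)
follows from Theorem \ref{th:spec}.

For $u=t$ we have $\Pi w^\pm(tq^j)=-w^\mp(tq^{-j})$, so $\Pi Y_d=Y_{-d}$.
The image $\Ac_0$ of $O_p(D_n)$ commutes with $\Pi$. The involution $\sigma_n^x$
normalizes $\Ac_0$ and anticommutes with $\Pi$. Hence
$\Ac=\Ac_0\oplus\Ac_0\sigma_n^x$, and $\Ac_0$ is the commutant of $\Pi$ in
$\Ac=\bigoplus_d\mathrm{End}\,Y_d$. Therefore
\[
\Ac_0\simeq\bigoplus_{d>0}\mathrm{End}\,Y_d\ \oplus\ \mathrm{End}\,Z_0^+\oplus\mathrm{End}\,Z_0^-,
\]
where the last two terms occur for even $n$ only. This gives the irreducibility.
The spaces $Z_0^\pm$ are exchanged by $\sigma_n^x$, so they have the same dimension.
Since $|\eta_2\rangle$ has only even components,
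$\tilde K_{2,2}\Pi=(-1)^n\Pi\tilde K_{2,2}$, which completes (ii).

The conjectured eigenvalues are infinite products labeled by $l$. Put $d=2l-n$ in
\cite[Sec.~10]{KP2} and $d=n-2l$ in \cite[Sec.~11]{KP2}. A shift of $d$ by 2 changes
only finitely many factors, and their quotient is (\ref{ratio}) in each case.
The values at $d=0$ and $d=1$ are those in (i). The conjectured bases
$\zeta^\pm_{l,i}$ are obtained by applying $1\pm\Pi$ to a basis of $Y_d$ for $d>0$,
and are any bases of $Z_0^\pm$ for $d=0$.
\end{proof}

\begin{remark}
The comparison requires the following corrections to the arXiv text of \cite{KP2}.
In the eigenvalue of $K_{2,1}$ for even $n$, the one base printed as $q$ should be
$q^4$. In $K_{2,2}$ for even $n$, the second projector should be that onto $Z_l^-$.
The finite product example for $K_{1,1}$ uses the label $n-l$ in place of $l$.
For type $D$ we have taken $b_n$ from its definition in $U_p$, which requires
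the opposite sign of the $\sigma^z\sigma^z$ term in the printed Pauli matrix form.
\end{remark}

\section{Spectral decomposition of $K_{\rm tr}$}\label{sec:tr}

Let $V_l\subset V$ be the subspace with $l$ up-spins. Set
$\mathbb T_n=\mathrm{Tr}(z^{\h}L_1\cdots L_n)$, which maps $V_l$ to $V_{n-l}$.
The remaining $K$ matrix of \cite{KP2} is given on $V_l$ by
\[
K_{\rm tr}(z)=(-1)^lq^{\min(0,2l-n)}(1-q^{|n-2l|}z)\,\mathbb T_n.
\]
Define the $q$-symmetric vectors
\[
\theta_{N,m}=\sum_{\alpha_1+\cdots+\alpha_N=m}
q^{\#\{i<j\,\mid\,\alpha_i=1,\ \alpha_j=0\}}\,v_{\alpha_1}\otimes\cdots\otimes v_{\alpha_N},
\]
where now $\alpha_i\in\{0,1\}$. Put $\bar l=\min(l,n-l)$, and for $0\le j\le\bar l$ let
$W_{l,j}$ be the $O_p(A_{n-1})$ module generated by
$\xi_{l,j}=\omega^{\otimes j}\otimes\theta_{n-2j,\,l-j}$.
The vector $\omega$ is a $U_q(sl_2)$ singlet, and $\xi_{l,j}$ has spin $\frac n2-j$.
By the quantum Schur-Weyl duality \cite{J}, $V_l=\bigoplus_jW_{l,j}$, where
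$W_{l,j}$ is the irreducible Temperley-Lieb module of shape $(n-j,j)$ and
dimension $\binom nj-\binom n{j-1}$.

\begin{theorem}\label{th:tr}
$K_{\rm tr}(z)$ is an $O_p(A_{n-1})$ homomorphism from $W_{l,j}$ to $W_{n-l,j}$, and
\[
K_{\rm tr}(z)\,\xi_{l,j}=(-1)^{\bar l}q^{2l-n}
\prod_{i=1}^{\bar l-j}\frac{z-q^{n-2\bar l+2i}}{1-q^{n-2\bar l+2i}z}\ \xi_{n-l,j}.
\]
\end{theorem}

\begin{proof}
The $q$-boson relations give $L_1L_2\,\omega=\omega$ and $\omega^TL_1L_2=\omega^T$.
Hence $\mathbb T_N$ commutes with all the $\Omega_i$, and
$\mathbb T_N(\omega\otimes v)=\omega\otimes\mathbb T_{N-2}v$.
The vector $\theta_{N,m}$ spans the common kernel of the $\Omega_i$ among the
vectors with $m$ up-spins. Therefore
\[
\mathbb T_N\theta_{N,m}=\tau_{N,m}\,\theta_{N,N-m},\qquad
\theta_{N,N-m}^T\mathbb T_N=\tau_{N,m}\,\theta_{N,m}^T
\]
for some $\tau_{N,m}$. The two scalars are the same because
$\theta_{N,m}^T\theta_{N,m}$ is a $q^2$-binomial coefficient, nonzero and symmetric
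under $m\mapsto N-m$.

The $(\beta,\alpha)$ entry of $L$ raises $\h$ by $1-\alpha-\beta$. Move $L_N$ to the
front by the cyclicity of the trace, and use $L_NL_1\,\omega=\omega$ on the sites
$N,1$. This yields
\[
\mathbb T_N(v_0\otimes v\otimes v_1-qz\,v_1\otimes v\otimes v_0)
=z\,v_0\otimes\mathbb T_{N-2}v\otimes v_1-q\,v_1\otimes\mathbb T_{N-2}v\otimes v_0.
\]
Take $v=\theta_{N-2,m-1}$ with $0<m<N$, and apply $\theta_{N,N-m}^T$.
In any $\theta_{N,m'}$, the coefficient of a word $1\alpha0$ is $q^{N-1}$ times that
of $0\alpha1$, and the latter equals the coefficient of $\alpha$ in
$\theta_{N-2,m'-1}$. We obtain
\[
(1-q^Nz)\,\tau_{N,m}=(z-q^N)\,\tau_{N-2,m-1}.
\]
The initial values are $\tau_{N,0}=\mathrm{Tr}(z^{\h}\ok^N)=(1-q^Nz)^{-1}$ and
$\tau_{N,N}=(-q)^N(1-q^Nz)^{-1}$. Solving for $\tau_{n-2j,\,l-j}$ and multiplying by
the normalization factor gives the formula.
\end{proof}

The scalar in Theorem \ref{th:tr} is $(-1)^jq^{2l-n}$ times the one conjectured in
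\cite[Sec.~4]{KP2}, where the label $j$ is replaced by $n-j$ for $l>\frac n2$.
For $l\ne\frac n2$ this constant is absorbed in the choice of bases, so the
conjecture holds as stated. For $l=\frac n2$ the sign $(-1)^j$ must be included in
the isomorphism $P_{l,j}$ of \cite{KP2}. This agrees with the eigenvalues listed
there for $(n,l)=(4,2)$.

\section{Summary}\label{sec:sum}

We have classified the pure tensors which remain pure under the intertwiners of
$A_q(\mathfrak g)$, for all simple $\mathfrak g$. Apart from arbitrary vectors on
isolated nodes, their factors are the $q$-Hermite vectors (\ref{eta}) with
parameters subject to (\ref{adm}). This extends \cite[Th.~B.1]{KP2} to its full
range and settles the $G_2$ conjecture of \cite{Ku}. A shift relation for the same
vectors diagonalizes the matrix product $K$ matrices with continuous boundary
parameters. Together with Theorem \ref{th:tr}, it proves the spectral
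decompositions conjectured in \cite{KP2}. The problem of constructing higher
commuting Hamiltonians in the Onsager algebras, also raised in \cite{KP2}, is not
addressed here.

\begin{thebibliography}{KOY}

\bibitem[BB]{BB} P.~Baseilhac and S.~Belliard,
Generalized $q$-Onsager algebras and boundary affine Toda field theories,
Lett. Math. Phys. {\bf 93} (2010) 213--228.

\bibitem[dGN]{dGN} J.~de Gier and A.~Nichols,
The two-boundary Temperley-Lieb algebra,
J. Algebra {\bf 321} (2009) 1132--1167.

\bibitem[DK]{DK} L.~Dobson and S.~Kolb,
Factorisation of quasi $K$-matrices for quantum symmetric pairs,
arXiv:1804.02912.

\bibitem[IM]{IM} M.~E.~H.~Ismail and D.~R.~Masson,
$q$-Hermite polynomials, biorthogonal rational functions, and $q$-beta integrals,
Trans. Amer. Math. Soc. {\bf 346} (1994) 63--116.

\bibitem[J]{J} M.~Jimbo,
A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang-Baxter equation,
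Lett. Math. Phys. {\bf 11} (1986) 247--252.

\bibitem[KY]{KY} S.~Kolb and M.~Yakimov,
Short star products for quantum symmetric pairs and applications,
arXiv:2603.06132.

\bibitem[Ku]{Ku} A.~Kuniba,
Matrix product solutions to the $G_2$ reflection equation,
arXiv:1804.04305.

\bibitem[KO]{KO} A.~Kuniba and M.~Okado,
Tetrahedron and 3D reflection equations from quantized algebra of functions,
arXiv:1208.1586.

\bibitem[KOY]{KOY} A.~Kuniba, M.~Okado and Y.~Yamada,
A common structure in PBW bases of the nilpotent subalgebra of $U_q(\mathfrak g)$
and quantized algebra of functions, SIGMA {\bf 9} (2013) 049.

\bibitem[KP1]{KP1} A.~Kuniba and V.~Pasquier,
Matrix product solutions to the reflection equation from three dimensional
integrability, arXiv:1802.09164.

\bibitem[KP2]{KP2} A.~Kuniba and V.~Pasquier,
Quantum spin chains from Onsager algebras and reflection $K$-matrices,
arXiv:1907.07881.

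\bibitem[KS]{KS} A.~Kuniba and S.~Sergeev,
Tetrahedron equation and quantum $R$ matrices for spin representations of
$B_n^{(1)}$, $D_n^{(1)}$ and $D_{n+1}^{(2)}$, arXiv:1203.6436.

\bibitem[L]{L} G.~Lusztig,
{\em Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[So]{So} Y.~S.~Soibelman,
The algebra of functions on a compact quantum group, and its representations,
Leningrad Math. J. {\bf 2} (1991) 161--178.

\bibitem[SW]{SW} C.~Stroppel and Z.~Wojciechowski,
Diagrammatics for the smallest quantum coideal and Jones-Wenzl projectors,
arXiv:2406.12132.

\bibitem[WZ]{WZ} W.~Wang and W.~Zhang,
An intrinsic approach to relative braid group symmetries on $\imath$quantum groups,
arXiv:2201.01803.

\end{thebibliography}

\end{document}
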